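# Hausdorff Distance under Rigid Motions in Space Can Be Approximated in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimizing the Hausdorff distance between two shapes exactly is expensive even for translations in the plane. We show that approximating it is much easier, even with rotations. Given two sets of $n$ points in $\mathbb R^3$ with $O(\log n)$-bit coordinates, a randomized algorithm finds in $O(n^{1+\varepsilon})$ time a rigid motion that is optimal up to a constant factor depending on $\varepsilon$. No subquadratic bound seems to have been published. In any fixed dimension $d$ we obtain a constant factor in $O(n^{d/2+\varepsilon})$ time, and the factor $1+\varepsilon$ in $O(n^{d/2+1+\varepsilon})$ time. The classical approximation algorithms take about $n^d$ time.

## 1. Introduction

This paper shows that two point sets in space can be aligned in almost linear time, with a Hausdorff distance within a constant factor of the best possible. The sets and the noise are arbitrary, and no correspondence between the points is given.

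Barequet and Har-Peled [BH01] proved that minimizing the Hausdorff distance between planar segment sets under translation is 3SUM-hard, and asked which other variants are hard. Although 3SUM now has a truly subquadratic algorithm [AV26], the quadratic barrier for exact matching persists under the Orthogonal Vectors hypothesis, even for points [BN21]. It is therefore natural to approximate. For translations, it is enough to superimpose two reference points [AAR97]. The difficulty lies in the rotation.

Without noise, congruence in $\mathbb R^3$ can be tested in $O(n\log n)$ time [AMWW88]. That method relies on combinatorial structure which an arbitrarily small perturbation destroys. We instead keep a list of candidate rotations, and show that it need not be much longer than the number of approximate symmetries of the input. The main work is to bound that number.

Section 2 defines the problems and removes the translation. Section 3 shows how to filter a list of rotations in almost linear time. In Section 4 we count approximate symmetries in $\mathbb R^d$ and obtain the exponent $d/2$. Section 5 aligns functions on a sphere, and Section 6 uses this to reach almost linear time in $\mathbb R^3$. Section 7 lists open questions.

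## 2. Approximate Matching Problems

The dimension $d\ge2$ is fixed. We use a real RAM that can solve constant-size systems of polynomial inequalities. Rigid motions preserve orientation; to allow reflections, run the algorithm also on a mirror image.

**Definition 2.1.** The *Hausdorff distance* $\delta(A,B)$ is the least $t$ such that every point of either set is within distance $t$ of the other set. Its minimum over all rigid motions of $A$ is $\delta^*(A,B)$.

**Problem 2.2 (RigidHaus).** Given sets $A,B\subset\mathbb R^d$, each with at most $n$ points and diameter at most $1$, and an integer $b$, find a rigid motion $g$ with $\delta(gA,B)\le C(\delta^*(A,B)+2^{-b})$. We call $C$ the *factor*.

For inputs with $b_0$-bit integer coordinates, taking $b=O(b_0)$ after rescaling removes the additive term. Indeed, if some motion has error below a suitable $2^{-O(b_0)}$, then the nearest-point map is a bijection that preserves all squared distances and determinants, since these are integers. It thus gives an exact congruence.

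**Problem 2.3 (RotHaus).** Given $A$ and $B$, each with at most $n$ points, such that $\delta(g^*A,B)\le1$ for an unknown rotation $g^*$ about the origin, find a rotation $g$ with $\delta(gA,B)\le C$.

The *Steiner point* $\mathrm{st}(A)$ is the average, over all directions, of the point of $A$ extreme in that direction.

**Theorem 2.4** (see Aichholzer, Alt and Rote [AAR97])**.** *The Steiner point commutes with rigid motions, and $|\mathrm{st}(A)-\mathrm{st}(B)|\le d\,\delta(A,B)$.*

The Steiner point can be computed to $b$ bits in $n^{\lfloor d/2\rfloor}(b+\log n)^{O(1)}$ time. Intersect the normal fan of the convex hull [Cha93] with the facets of a cube, triangulate, and integrate a polynomial approximation of the spherical measure over each simplex.

Hence RigidHaus reduces to $b+1$ instances of RotHaus. Move both Steiner points to the origin and try $\Delta=1,\frac12,\dots,2^{-b}$. If $\Delta\ge\delta^*$, the rotation of an optimal motion has error $O(\Delta)$, and we rescale this bound to $1$. We stop any run that exceeds its time bound. Every answer will be verified, so we keep the one with the smallest $\Delta$.

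We now fix notation for RotHaus. Let $R=\max_{a\in A}|a|$. We may assume $R\ge2$, since otherwise any rotation will do. The reduction gives $\log R=O(b)$. Fix $0<\varepsilon\le\frac12$ and put
$$k=\lceil 6d/\varepsilon\rceil,\qquad M=M_0\,n^\varepsilon\log R,$$
where $M_0$ is a sufficiently large constant. Constants may depend on $d$ and $\varepsilon$, but exponents written $O(1)$ depend only on $d$. Thus $M^{O(1)}$ becomes $O(n^\varepsilon b^{O(1)})$ after rescaling $\varepsilon$. We write $\|\cdot\|$ for the operator norm and $\mu$ for the Haar probability measure on $SO(d)$.

We compare rotations in the seminorm $\|g\|_A=\max_{a\in A}|ga|$. Choose *base points* $x_1,\dots,x_d\in A$ greedily, each farthest from the linear span of the earlier ones. Every point of $A$ is a combination of them with bounded coefficients, so $\|g\|_A=\Theta(\max_i|gx_i|)$.

**Definition 2.5.** Place a grid on the coordinates of $(gx_1,\dots,gx_d)$, with spacing $\Theta(\tau)$ small enough that rotations in one cell are within $\tau$ of each other. A *list of resolution $\tau$* is a set of rotations with at most one member per cell. It *tracks* $g^*$ if some member is within $\tau$ of $g^*$.

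For $T\ge2$, a ball of radius $T\tau$ meets $T^{O(1)}$ cells. Suppose we have $m$ rotations, one of which is within $T\tau$ of $g^*$. Choosing a rotation in every nearby cell that contains one gives a tracking list of resolution $\tau$ and size $mT^{O(1)}$. We call this *refinement*. The same construction applies to any seminorm that is given, up to a constant factor, by $O(1)$ linear coordinates.

**Definition 2.6.** $\mathrm{Sym}(\tau)$ is the set of orthogonal maps $h$ with $\delta(hA,A)\le\tau$. We denote by $N(\tau)$ the largest size of a subset of $\mathrm{Sym}(\tau)$ that is $\tau$-separated in $\|\cdot\|_A$.

These sets are closed under inversion, and $\mathrm{Sym}(\tau)\,\mathrm{Sym}(\tau')\subseteq\mathrm{Sym}(\tau+\tau')$.

## 3. Filtering Candidate Rotations

Checking one rotation takes linear time, and a wrong rotation may be wrong at just one point. This section shows that a whole list can nevertheless be filtered at a cost of $M^{O(1)}$ per member.

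Let $X$ be $\mathbb R^d$ or the unit sphere $S^2$, with the Euclidean distance, and let $D(p,r)$ denote a closed ball in $X$. A function on $X$ is *$\theta$-steady* if it changes by at most $1$ between points at distance at most $\theta$. Given two $\theta$-steady functions $F,F'$, the *error* of a rotation $g$ at $x$ is
$$e(g,x)=|F'(gx)-F(x)|.$$
We consider rotations with $|gp-q|\le\rho$, and we care about their error on $D(p,r)$. Fix a constant $c\ge1$ and let $\bar c=4k(c+2)$. There are two settings.

- **Spatial.** Here $X=\mathbb R^d$, $p=q=0$, $\rho=0$, $r=\infty$, and $\theta=\tau\in[1,R]$. Let $A_\tau$ keep one point of $A$ from each occupied cell of a grid with cell diameter $\tau$. Put
$$F(x)=\min\{\mathrm{dist}(x,A_\tau)/\tau,\ \Lambda\},\tag{1}$$
with $\Lambda=\bar c+1$, and define $F'$ in the same way from $B$. An evaluation inspects $O(1)$ grid cells. Put $m=n$.
- **Spherical.** Here $d=3$, $X=S^2$, $1/(M\sqrt n)\le\theta\le\rho\le2$, and $r=O(\rho)$. The functions can be evaluated in $M^{O(1)}$ time. Put $m=(\rho/\theta)^2$.

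Call $g$ *good* if its error is at most $\bar c$ on $D(p,r)$. Call it *safe* if its error is at most $c$ on $D(p,\,r+(2k+1)\rho+\theta)$.

**Theorem 3.1.** *Let $\mathcal L$ be a set of $(nR)^{O(1)}$ rotations with $|gp-q|\le\rho$. In $(m+|\mathcal L|)M^{O(1)}$ time we can find, with high probability, a subset that contains all safe members and whose size is at most twice the number of good members. If there is a safe member, we also find $M^{O(1)}$ rotations of which one is good.*

*Proof.* We begin by showing that many wrong rotations fail at a common point. The role of such points resembles Vishkin's deterministic samples [Vis91]. The proof combines self-correction in the manner of Blum, Luby and Rubinfeld [BLR93] with the entropy increments of Kaimanovich and Vershik [KV83].

**Lemma 3.2.** *There is $\eta=\Omega(1/M)$ with the following property. Let $g$ be drawn from any distribution on the members of $\mathcal L$ that are not good. Then some $x\in D(p,r+2k\rho)$ has $\Pr[e(g,x)>c+2]\ge\eta$, or some $y\in D(q,r+2k\rho)$ has $\Pr[e(g,g^{-1}y)>c+2]\ge\eta$.*

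*Proof.* Write $c'=c+2$ and $\eta=\gamma/M$, for a small constant $\gamma$. Suppose that no such point exists.

Let $\mathcal U$ consist of the rotations with $\|u-I\|_A\le\tau$ in the spatial setting, and with $\|u-I\|\le\theta$ in the spherical one. In both, $|F(ux)-F(x)|\le1$ for all $u\in\mathcal U$ and all $x$. Take $z_0$ uniform in $\mathcal U$, take independent copies $g_1,g_2,\dots$ of $g$, and define
$$z_j=g_jz_{j-1}\quad(j\text{ odd}),\qquad z_j=g_j^{-1}z_{j-1}\quad(j\text{ even}).$$

Follow a point through fewer than $2k$ of these alternating rotations, reading $F$ and $F'$ in turn. Each rotation is independent of the point to which it is applied, and increases the distance from the current center, $p$ or $q$, by at most $\rho$. By our assumption, each step changes the value read by at most $c'$, except with probability $\eta$. Thus, for odd $j<2k$ and fixed $x\in D(p,r)$ and $y\in D(q,r+\rho)$, each of the following holds with probability at least $1-2k\eta$:
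$$|F(z_{j-1}^{-1}x)-F(x)|\le(j-1)c'+1,\tag{2}$$
$$|F(z_j^{-1}y)-F'(y)|\le jc'+1.\tag{3}$$

Let $\mathcal H$ be differential entropy with respect to $\mu$. Then $\mathcal H\le0$ always, and $\mathcal H(z_0)=\log\mu(\mathcal U)$. We claim that
$$\mathcal H(z_{2k-1})-\mathcal H(z_0)\le\tfrac k2\log M+O(1).\tag{4}$$
In the spherical setting this follows from $\mu(\mathcal U)=\Omega(\theta^3)$.

In the spatial setting, follow the base points forward. Except with some probability $\beta\le2kd\eta$, all of them satisfy $F'(z_{2k-1}x_i)<\Lambda$, so their images lie within $\Lambda\tau$ of $B$. The rotations with this property are covered by $O(n^d)$ left translates of $\mathcal U$. The left side of (4) is therefore at most
$$d\log n+\beta\log(1/\mu(\mathcal U))+O(1).$$
The middle term is $O(1)$, because $\log(1/\mu(\mathcal U))=O(\log R)$. This proves (4).

By invariance of $\mu$, the mutual information $\mathcal I(g_j;z_j)$ equals $\mathcal H(z_j)-\mathcal H(z_{j-1})$. These increments are nonnegative, so some odd $j<2k$ has
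$$\mathcal I(g_j;z_j)\le\tfrac12\log M+O(1).\tag{5}$$

For each possible $g$, choose $x_g\in D(p,r)$ with $e(g,x_g)>4kc'$. Consider the event
$$|F(z^{-1}gx_g)-F'(gx_g)|>jc'+1.$$
If $(g,z)=(g_j,z_j)$, then $z^{-1}gx_g=z_{j-1}^{-1}x_g$, and $z_{j-1}$ is independent of $g$. By (2), the event has probability at least $\frac12$. If instead $g$ and $z$ are independent with the same marginals, then by (3) it has probability at most $2k\eta$. The data-processing inequality for relative entropy gives
$$\mathcal I(g_j;z_j)\ge\tfrac12\log\frac1{2k\eta}-1.$$
This contradicts (5) when $\gamma$ is small. ∎

Take a net of $X$ with covering radius $\theta$ and spacing $\Omega(\theta)$. Each net point $x\in D(p,r+2k\rho+\theta)$ defines the *test* $e(g,x)\le c$. Each net point $y\in D(q,r+2k\rho+\theta)$ defines the test $e(g,g^{-1}y)\le c$. A safe rotation passes all tests.

The tests failed by one rotation can be listed with $O(m)$ evaluations. On the sphere there are only $O(m)$ tests. In space, a test can fail only within $\Lambda\tau$ of $A\cup g^{-1}B$ or of $gA\cup B$.

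We work in rounds. In each round, sample $\Theta(\eta^{-1}\log(nR))$ current members, choose the test failed by the most samples, and delete all members that fail it.

Suppose that more than half of the current members are not good. By Lemma 3.2 and steadiness, some test is failed by an $\eta/2$ fraction of the current members. Only $(nR)^{O(1)}$ tests can ever fail. So by Chernoff's inequality, with high probability the chosen test is failed by at least an $\eta/8$ fraction.

Consequently, during $O(\eta^{-1}\log(nR))$ rounds there is a moment at which the set is empty or at least half good. The set only shrinks afterwards, which proves the size bound. If it is nonempty at that moment, the sample of that round contains a good rotation with high probability. We return the samples of all rounds. ∎

**Corollary 3.3.** *For every constant $c\ge1$ there is $c^+=O(kc)$ with the following property. Given $\tau\in[1,R]$ and a set $\mathcal L$ of $(nR)^{O(1)}$ rotations, in $(n+|\mathcal L|)M^{O(1)}$ time we can find, with high probability, a subset that retains every $g$ with $\delta(gA,B)\le c\tau$. Its size is at most twice the number of members with $\delta(gA,B)\le c^+\tau$. If a member of the first kind exists, we also find and verify one of the second kind.*

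*Proof.* Use the spatial setting with $c+2$ in place of $c$. Rotations of the first kind are safe. A good rotation satisfies $\delta(gA_\tau,B_\tau)\le\bar c\tau$, because $\bar c<\Lambda$. This inequality can be checked with $O(n)$ evaluations, and it implies $\delta(gA,B)\le(\bar c+2)\tau$. ∎

## 4. Matching in Any Dimension

We now combine filtering with a count of approximate symmetries.

**Theorem 4.1.** *RigidHaus in $\mathbb R^d$ can be solved with factor $O(1/\varepsilon)$ in $O(n^{d/2+\varepsilon}b^{O(1)})$ time, with high probability.*

*Proof.* Suppose we have a tracking list $\mathcal L$ of resolution $\tau_1\in[1,R]$. At the current resolution $\tau$, apply Corollary 3.3 with $c=2$, and then refine to resolution $\max(1,\tau/2)$. Stop after filtering at $\tau=1$. A member within $\tau$ of $g^*$ is never deleted, so the last filtering solves RotHaus with factor $O(k)$. We call this procedure *descent*.

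If $\delta(gA,B)\le c^+\tau$, then $(g^*)^{-1}g\in\mathrm{Sym}(c_1\tau)$, where $c_1=c^++1$. Each filtered list thus has $O(N(c_1\tau))$ members, and descent takes time
$$\Big(n+|\mathcal L|+\max_{1\le\tau\le\tau_1}N(c_1\tau)\Big)M^{O(1)}.\tag{6}$$
We can start at $\tau_1=R$ with a list of constant size. It remains to bound $N$.

Call $A$ *fat* if $\max_{a\in A}|\langle a,u\rangle|\ge c_0R$ for every unit vector $u$. Here $c_0>0$ is a small constant depending only on $d$.

**Lemma 4.2.** *For $\tau\ge1$ we have $N(\tau)=O(n^{d/2}\log^{O(1)}R)$. If $d=3$ and $A$ is not fat, then $N(\tau)=O(n\log^{O(1)}R)$.*

*Proof.* We use induction on $d$, starting from $N\le2$ for $d=1$. We may assume that $\tau/R$ is below any fixed constant, since otherwise $N(\tau)=O(1)$.

*Suppose that $A$ is not fat.* Let $G$ be a standard Gaussian vector, and put
$$\xi(u)=\max_{a\in A}|\langle a,u\rangle|,\qquad Q=\mathbb E[\xi(G)\,GG^{\mathsf T}].$$
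Changing $A$ by Hausdorff distance $t$ changes $Q$ by $O(t)$. By homogeneity, $\mathrm{tr}\,Q=(d+1)\,\mathbb E\xi(G)$.

If $A$ lies in the hyperplane orthogonal to a unit vector $v$, then $\langle Qv,v\rangle=\mathbb E\xi(G)$. The extreme eigenvalues of $Q$ then differ by at least $\mathbb E\xi(G)/d=\Omega(R)$. Our set lies within $c_0R$ of such a hyperplane, so for small $c_0$ this difference is still $\Omega(R)$. Hence two consecutive eigenvalues differ by $\Omega(R)$. Split $\mathbb R^d=V_1\oplus V_2$ at this gap.

Every $h\in\mathrm{Sym}(\tau)$ satisfies $\|hQ-Qh\|=O(\tau)$. Reading this in an eigenbasis shows that the off-diagonal blocks of $h$ are $O(\tau/R)$. Thus $h$ is within $O(\tau/R)$ of a map $h_1\oplus h_2$, with $h_i$ orthogonal on $V_i$. Moreover, $h_i$ is an $O(\tau)$-symmetry of the projection of $A$ to $V_i$.

Therefore $N(\tau)$ is at most a constant times the product of the counts for the two projections, at scale $O(\tau)$. Both assertions follow by induction. For $d=3$, the two dimensions are $1$ and $2$.

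*Suppose that $A$ is fat.* Rescale so that $R=1$. The base points now form a matrix with bounded inverse. Let $h$ be uniform in a largest $\tau$-separated subset of $\mathrm{Sym}(\tau)$.

Let $\theta_*$ be the power of two in $(\tau/2,\tau]$. Put $\theta_0=\frac12$ and $\theta_{j+1}=\max(\theta_j^2,\theta_*)$. We reach $\theta_J=\theta_*$ with $J=O(\log\log(1/\tau))$. Let $Z_j$ and $Y_{i,j}$ be the cells containing $h$ and $hx_i$ in the dyadic grids of side $\theta_j$.

Condition on $Z_j$, and fix an orthogonal $h_0$ in that cell. The matrix $E=h_0^{\mathsf T}h-I$ satisfies
$$E+E^{\mathsf T}=-E^{\mathsf T}E=O(\theta_{j+1}).$$
For each pair $i<l$, round $\langle Ex_i,x_l\rangle$ to a multiple of $\theta_{j+1}$. Since $E$ is skew-symmetric to this precision, the rounded numbers determine $Z_{j+1}$ up to $O(1)$ choices. For the same reason, $Y_{i,j+1}$ determines, up to $O(1)$ choices, all the numbers whose pair contains $i$.

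Shearer's inequality [CGFS86] says that if each variable belongs to two of several groups, then the joint entropy is at most half the sum of the group entropies. Hence
$$H(Z_{j+1}\mid Z_j)\le\tfrac12\sum_iH(Y_{i,j+1}\mid Z_j)+O(1)\le\tfrac12\sum_iH(Y_{i,j+1}\mid Y_{i,j})+O(1).$$
The second step holds because $Z_j$ leaves $O(1)$ choices for $Y_{i,j}$.

Now sum over $j$. Since $hx_i$ is within $\tau$ of $A$, we have $H(Y_{i,J})\le\log n+O(1)$. We conclude that
$$\log N(\tau)\le H(Z_J)+O(1)\le\tfrac d2\log n+O(J).$$
∎

Substituting the lemma into (6) proves the theorem. ∎

**Theorem 4.3.** *For the input of RigidHaus, a motion with error at most $(1+\varepsilon)\delta^*+2^{-b}$ can be found in $O(n^{d/2+1+\varepsilon}b^{O(1)})$ time, with high probability.*

*Proof.* Consider the run with the smallest guess $\Delta\ge\delta^*$, and let $g^*$ be the rotation of an optimal motion. The last list of the descent tracks $g^*$ and has $n^{d/2}M^{O(1)}$ members. By Theorem 2.4, the optimal translation has length $O(\Delta)$.

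Refine the list, and cover these translations by a grid, both to accuracy $\varepsilon\Delta/10$ in the original units. This multiplies the number of candidates by a constant. Evaluate each candidate to the same accuracy with $O(n)$ grid searches, discarding it if its error exceeds $3\Delta$. Over all runs, return the candidate with the best upper estimate. ∎

For comparison, the exact planar algorithm of Chew et al. [CGH+97] takes about $n^5$ time. Combining the Steiner point with the pinning method of Goodrich, Mitchell and Orletsky [GMO99] leaves $O(n^{d-1})$ rotations to check, and gives an approximation in about $n^d$ time. Cardoze and Schulman [CS98] use convolutions to check a one-parameter family of rotations at once. Even with that saving of a factor $n$, the cost in $\mathbb R^3$ would be quadratic.

## 5. Matching Functions on the Sphere

The exponent in Lemma 4.2 cannot be lowered. If $A$ is a $\tau$-net of a sphere in $\mathbb R^3$, then every rotation is an approximate symmetry, and $N(\tau)=\Theta(n^{3/2})$. For such inputs we start from a small feature and grow the matched region around it.

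**Problem 5.1 (SphereMatch).** We are given $\theta\in[1/(M\sqrt n),2]$ and $\theta$-steady functions $F,F'$ on $S^2$, which can be evaluated in $M^{O(1)}$ time. An unknown rotation $g^*$ has error at most $1$ everywhere. We are also given points $p,p'$ with $|p-p'|\le M\theta$ and $|F(p)-F(p')|>70k^2$. Find a set of rotations that contains some $g$ with $\|g-g^*\|\le\theta$.

**Theorem 5.2.** *SphereMatch can be solved in $\theta^{-2}M^{O(1)}$ time, with high probability.*

*Proof.* We first show that a set of rotations is small if its short products keep two nearby points apart. The reason is that high-frequency representations of $SO(3)$ have large dimension. This principle goes back to Sarnak and Xue [SX91], and Bourgain and Gamburd [BG08] use it for rotations. We need a local version.

**Lemma 5.3.** *Let $0<\theta\le w\le\rho\le2$, and let $p,p'\in S^2$ with $|p-p'|\le w$. Let $S\subseteq SO(3)$ be a compact set that contains $I$, and whose members move $p$ by at most $3\rho$. Suppose that $|hp-h'p'|>\theta$ for all $h,h'$ in the product set $S^k$. Then*
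$$\mu(S)=O\big(\rho\,w^3\,\theta^{-2-2/k}\big).$$

*Proof.* We may assume $w\le\frac1{10}$, since otherwise the bound is trivial. Let $\sigma$ be normalized area, and put $U_j=S^jD(p,\theta/2)$. These sets increase with $j$ and have area $\Omega(\theta^2)$. So some $j<k$ satisfies
$$\sigma(U_{j+1})=O(\theta^{-2/k})\,\sigma(U_j).$$
Choose $h_1,\dots,h_t\in S^j$ so that the points $h_ip$ form a maximal $5w$-separated subset of $S^jp$. Then $\sigma(U_j)=O(tw^2)$. Define
$$\varphi=\sum_{i=1}^t\big(\mathbf 1_{D(h_ip,\theta/2)}-\mathbf 1_{D(h_ip',\theta/2)}\big),\qquad\psi=\mathbf 1_{U_{j+1}}.$$
We have $\|\varphi\|_2^2=O(t\theta^2)$ and $\|\psi\|_2^2=O(tw^2\theta^{-2/k})$.

Every $h\in S$ moves the positive caps of $\varphi$ into $U_{j+1}$, and the negative caps into its complement. Thus $\langle\varphi\circ h^{-1},\psi\rangle=\Omega(t\theta^2)$. Let $\varphi_\ell,\psi_\ell$ be the components in the spherical harmonics of degree $\ell$. Schur orthogonality gives
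$$\Omega(t^2\theta^4)\,\mu(S)\le\int\langle\varphi\circ h^{-1},\psi\rangle^2\,d\mu(h)=\sum_\ell\frac{\|\varphi_\ell\|_2^2\,\|\psi_\ell\|_2^2}{2\ell+1}.$$
The lemma now follows from the two estimates
$$\sum_\ell\frac{\|\varphi_\ell\|_2^2}{2\ell+1}=O(w)\|\varphi\|_2^2,\qquad\|\psi_\ell\|_2^2=O(\rho)\|\psi\|_2^2.\tag{7}$$

For the first estimate, note that $\varphi$ is supported on the disjoint caps $D(h_ip,2w)$ and has mean zero on each. The Poincaré inequality on these caps gives
$$|\langle\varphi,\chi\rangle|=O(w)\|\varphi\|_2\|\nabla\chi\|_2$$
for every smooth $\chi$. Take $\chi=\sum_{\ell\le L}\varphi_\ell/(2\ell+1)$, which has $\|\nabla\chi\|_2\le\|\varphi\|_2$, and let $L\to\infty$.

The second estimate is a case of a known bound for eigenfunctions on small balls [Sog16]. We include a proof. The support of $\psi$ has angular diameter $\beta=O(\rho)$, which settles $\ell=0$.

For $\ell\ge1$, write $y_\ell(\alpha)=P_\ell(\cos\alpha)$, where $P_\ell$ is the Legendre polynomial. The projection onto degree $\ell$ has kernel $(2\ell+1)y_\ell$, as a function of the angle between two points. Setting this kernel to zero for angles above $\beta$ does not change its quadratic form at $\psi$. By the Funk–Hecke formula, the truncated kernel has eigenvalues
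$$\frac{2\ell+1}2\int_0^\beta y_\ell(\alpha)\,y_i(\alpha)\sin\alpha\,d\alpha,\qquad i=0,1,2,\dots$$
If $i\ge\ell/2$, the classical bound $|y_i(\alpha)|\le(i\sin\alpha)^{-1/2}$ shows that the integral is $O(\beta/\ell)$. If $i<\ell/2$, Legendre's differential equation shows that the integral equals
$$\frac{\sin\beta\,(y_\ell y_i'-y_iy_\ell')(\beta)}{\ell(\ell+1)-i(i+1)}.$$
This is again $O(\beta/\ell)$, since $|y_i|\le1$ and $|y_i'|\le i$ for every $i$. All eigenvalues are thus $O(\rho)$, which proves (7). ∎

We turn to the algorithm. If $M\theta>1$, return a $\theta$-net of $SO(3)$. Otherwise let $\rho$ take the values $M\theta,2M\theta,4M\theta,\dots$, ending with the first value that is at least $1$. Put $K=5k+6$, and use the norm
$$\|g\|_\rho=|gp|+K\rho\|g\|.$$
Then $\|g-g'\|_\rho$ bounds $|gx-g'x|$ on $D(p,K\rho)$.

A ball of radius $\theta$ in this norm has Haar measure $\Omega(\theta^3/\rho)$. Indeed, the ball about $I$ allows a turn of order $\theta/\rho$ about $p$, and turns of order $\theta$ about the two perpendicular axes.

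For each $\rho$ we keep a tracking list of resolution $\theta$ in this norm. The first list uses all cells and has $O(M\theta^{-2})$ members. Each later list is a refinement of the filtered previous one, and is larger than it by at most a constant factor.

To filter a list, take a $\rho$-net of $S^2$ and group the rotations by the net point $q$ nearest to $gp$. Apply Theorem 3.1 to each of the $O(\rho^{-2})$ groups, with $c=2$ and $r=(3k+4)\rho$. Thus $\bar c=16k$. A member within $\theta$ of $g^*$ is safe, so the list continues to track $g^*$. The total time is $M^{O(1)}$ times the sum of $\theta^{-2}$ and the list size.

It remains to count the good members of one group. Fix one of them, $g_0$, and put
$$S=\{g_0^{-1}gu:\ g\text{ is a good member of the group},\ u\in SO(3),\ \|u-I\|_\rho\le\theta\}.$$
Every $h=g_0^{-1}gu\in S$ moves $p$ by at most $3\rho$. For $x\in D(p,(3k+1)\rho)$, both $ux$ and $hx$ lie in $D(p,r)$. Comparing in turn $F(x)$, $F(ux)$, $F'(gux)$ and $F(hx)$ gives
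$$|F(hx)-F(x)|\le32k+1.$$
Products of $k$ members of $S$ keep $p$ and $p'$ inside $D(p,(3k+1)\rho)$. So if $|hp-h'p'|\le\theta$ for some $h,h'\in S^k$, then
$$|F(p)-F(p')|\le2k(32k+1)+1\le70k^2,$$
contrary to the assumption.

Lemma 5.3 therefore applies with $w=M\theta$. Since $\theta^{-2/k}\le M$, it gives $\mu(S)=O(\rho\theta M^4)$. On the other hand, $S$ is a union of balls of radius $\theta$ with bounded overlap, one for each good member. The group thus has $O((\rho/\theta)^2M^4)$ good members, and the whole filtered list has $O(\theta^{-2}M^4)$ members.

There are $O(\log(2/\theta))$ values of $\rho$. For the last one we have $\|\cdot\|\le\|\cdot\|_\rho$, so the last list solves the problem. ∎

## 6. Matching in Three Dimensions

We can now prove the main result.

**Theorem 6.1.** *RigidHaus in $\mathbb R^3$ can be solved in $O(n^{1+\varepsilon}b^{O(1)})$ time, with high probability and with a factor that depends only on $\varepsilon$.*

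*Proof.* We use Theorem 5.2 to jump to a resolution slightly below $R/\sqrt n$. From there on $A$ is too sparse to fill a sphere, and we show that descent is cheap.

Fix a constant $\kappa>0$ that is sufficiently small in terms of $c_0$. Call $a\in A$ *outer* if $|a|\ge\kappa R$, and write $\hat a=a/|a|$. A point $z\in S^2$ is a *$t$-hole* if $|\hat a-z|>t$ for all outer $a$. To *step* from $a\in A$ by a map $h$ is to replace $a$ with the point of $A$ nearest to $ha$.

**Lemma 6.2.** *For every constant $c$ there is a constant $T$ with the following property. If there is a $2w$-hole and $wR\ge T\tau$, then there are $p,p'\in S^2$ such that $|p-p'|\le w$ and $|hp-p'|>w/4$ for all $h\in\mathrm{Sym}(c\tau)$.*

*Proof.* Suppose not, and let $z$ be the hole. Start at a point of $A$ of norm $R$. At an outer point $a$, let $p'$ be the point at distance $w$ from $\hat a$ on a shortest arc to $z$. Step by some $h\in\mathrm{Sym}(c\tau)$ with $|h\hat a-p'|\le w/4$.

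While $|a|\ge R/2$, the new direction is within $w/4+4c\tau/R\le0.3w$ of $p'$. So its angular distance from $z$ drops by at least $w/2$, while the norm drops by at most $c\tau$. For large $T$, the norm stays above $R/2$ for more than $2\pi/w$ steps. The angular distance would then become negative, a contradiction. ∎

**Lemma 6.3.** *There is a constant $T_0$ such that, if $A\subset\mathbb R^3$ is fat and $R\ge T_0\tau\sqrt n$, then $N(\tau)=O(n^{1+\varepsilon})$.*

*Proof.* The orientation-reversing members of $\mathrm{Sym}(\tau)$ lie in a translate of the rotations in $\mathrm{Sym}(2\tau)$. So it suffices to count rotations. Rescale so that $\tau=1$. Below, $T_1$ and $T_2$ are large constants, and $T_0$ is chosen after them.

Let $s$ be the smallest of $\kappa,\kappa/2,\kappa/4,\dots$ for which some cap of radius $\kappa$ contains no $s$-hole. The value $\kappa$ qualifies. Comparing areas gives $s=\Omega(n^{-1/2})$, so $sR=\Omega(T_0)$. By minimality, every cap of radius $\kappa$ contains an $(s/2)$-hole. Put $\theta=s/T_1$. We count symmetries first down to angle $\theta$, and then below it.

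*Coarse symmetries.* Take $p,p'$ from Lemma 6.2, with $w=s/4$ and $c=2k$. Let $S$ be the closed $\theta$-neighborhood in $SO(3)$, in the operator norm, of the rotations in $\mathrm{Sym}(1)$. Each member of $S^k$ is within $k\theta$ of $\mathrm{Sym}(k)$.

If $|hp-h'p'|\le\theta$ for some $h,h'\in S^k$, then a member of $\mathrm{Sym}(2k)$ would take $p$ to within $(2k+1)\theta\le w/4$ of $p'$. This is impossible. Lemma 5.3, with $\rho=1$, now gives $\mu(S)=O(\theta^{1-2/k})$.

Hence the rotations in $\mathrm{Sym}(1)$ are covered by $O(s^{-2-2/k})$ balls of radius $\theta$ centered in that set. The part of the set inside each ball lies in a left translate of
$$Z=\{h\in\mathrm{Sym}(2)\cap SO(3):\ \|h-I\|\le\theta\}.$$

*Fine symmetries share an axis.* Let $h\in Z$ have the largest rotation angle $\alpha$, and let $e$ be a unit vector on its axis. We claim that every $h'\in Z$ has $|h'e-e|\le T_2/R$.

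Suppose that $t=|h'e-e|>T_2/R$. Note that $t\le\alpha\le2\theta$. The unit vector $v=(h'^{-1}e-e)/t$ satisfies $|\langle v,e\rangle|=t/2$. By fatness, some $a_0\in A$ has $|\langle a_0,v\rangle|\ge c_0R$.

On the cap $\Omega=D(\hat a_0,c_0/2)$ we have $|\langle u,v\rangle|\ge c_0/2$, so $\Omega$ stays at distance at least $c_0/4$ from $\pm e$. The height $\langle u,e\rangle$ and the longitude about $e$ are therefore bi-Lipschitz coordinates on $\Omega$, with constants depending only on $c_0$. In these coordinates:

- $h^{\pm1}$ preserves the height and changes the longitude by $\pm\alpha$.
- $h'$ changes the height of $u$ by $t\langle u,v\rangle$. So $h'$ and $h'^{-1}$ move the height in opposite directions, by amounts between $c_0t/2$ and $t$. They change the longitude by $O(\alpha)$.

Choose an $(s/2)$-hole $z$ within $\kappa$ of $\hat a_0$, and walk from $a_0$ in rounds. In each round, step once by $h'^{\pm1}$ toward the height of $z$. Then step a sufficiently large constant number of times by $h^{\pm1}$, each time toward the longitude of $z$.

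While the norm is at least $c_0R/2$, returning to $A$ perturbs the coordinates by $O(1/R)=O(t/T_2)$ per step. So if the differences from $z$ in height and longitude are $\lambda$ and $\phi$ before a round, they are at most
$$\max(\lambda-c_0t/4,\ 2t)\qquad\text{and}\qquad\max(\phi-\alpha,\ 2\alpha)$$
after it. The direction stays within $O(\kappa)$ of $\hat a_0$, and hence in $\Omega$.

After $O(1/t)$ rounds the direction is within $O(\alpha)\le s/2$ of $z$. The norm has changed by only $O(1/t)=O(R/T_2)\le c_0R/2$, so the point is still outer. This contradicts the choice of $z$ and proves the claim.

*Counting fine symmetries.* There is a set $P$ of $\Omega(s^{-2})$ outer points with $s$-separated directions, all at distance $\Omega(R)$ from the axis. If $s\ge\kappa/100$, one point suffices, and fatness supplies it. Otherwise, in the cap without $s$-holes, choose $\Omega(s^{-2})$ points that are $3s$-separated and at least $\kappa/4$ from $\pm e$. Take an outer point with direction within $s$ of each.

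By the claim, every member of $Z$ is within $O(1/R)$ of a rotation about $e$. For $a\in P$ and $h',h''\in Z$ it follows that
$$|h'a-h''a|\ge\Omega(R)\,\|h'-h''\|-O(1).$$
Suppose that $Z$ has $m$ members that are $(1/R)$-separated in the operator norm. Stepping from $a\in P$ by each of them reaches $\Omega(m)$ distinct points of $A$, all within $\theta R+2$ of $a$. The points of $P$ are at least $\kappa sR$ apart, so these neighborhoods are disjoint. Hence $m=O(ns^2)$.

Since $\|\cdot\|_A\le R\|\cdot\|$, multiplying the two counts bounds the number of $1$-separated rotations in $\mathrm{Sym}(1)$ by
$$O(s^{-2-2/k})\cdot O(ns^2)=O(n^{1+1/k}).$$
∎

We now describe the algorithm for RotHaus. Put $\tau=\max\{1,\ R/(M\sqrt n)\}$. Let $f,f'$ be the functions (1) for $A$ and $B$ at scale $\tau$, with a constant $\Lambda$ chosen below. They satisfy $|f'(g^*x)-f(x)|\le3$ for all $x$.

*Finding a feature.* We maintain numbers $\theta$ and $c<\Lambda$ such that
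$$f(ha)\le c\quad\text{for all }a\in A_\tau\text{ and all rotations }h\text{ with }\|h-I\|\le\theta.\tag{8}$$
Initially $\theta=\tau/R$ and $c=1$. Applying (8) to $h$ and $h^{-1}$ gives $\delta(hA_\tau,A_\tau)\le c\tau$. So each such $h$ lies in $\mathrm{Sym}((c+2)\tau)$, and $|f(hx)-f(x)|\le c$ for all $x$.

Let $\Gamma=490k^2$. While $\theta<2$, take a $\theta$-net of the rotations with $\|h-I\|\le M\theta$. It has $O(M^3)$ members. Evaluate $f(ha)$ for all $h$ in the net and all $a\in A_\tau$.

- If all values are at most $\Gamma c$, then (8) holds for $M\theta$ and $(\Gamma+1)c$, and we continue with these values.
- Otherwise we stop, with a pair $a,h$ such that $f(ha)>\Gamma c$.

There are $O(1/\varepsilon)$ iterations, because initially $\theta\ge1/(M\sqrt n)$. Hence $c$ is bounded in terms of $\varepsilon$ alone, and we take $\Lambda$ larger than $\Gamma+1$ times this bound.

*Matching one sphere.* If the loop reaches $\theta\ge2$, put $\mathcal L=\{I\}$. Otherwise, for the pair $a,h$ found, define on $S^2$
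$$F(u)=\frac{f(|a|u)}{7c},\qquad F'(u)=\frac{f'(|a|u)}{7c}.$$
Between points at distance at most $\theta$, the numerators change by at most $c$ and $c+6$, respectively. So both functions are $\theta$-steady. The error of $g^*$ is at most $1$. The points $p=\hat a$ and $p'=h\hat a$ are at most $M\theta$ apart, and $F(p')-F(p)>70k^2$.

This is an instance of SphereMatch, and we let $\mathcal L$ be its solution. In either case we have spent $nM^{O(1)}$ time, and $\mathcal L$ contains a rotation $g$ with $\|g-g^*\|\le\theta$.

*Finishing.* If $\tau=1$, then (8) gives $\delta(gA,B)\le c+3$. One application of Corollary 3.3 solves RotHaus.

If $\tau>1$, put $w=1/(2\sqrt n)$. Since $n$ caps of radius $2w$ cannot cover the sphere, there is a $2w$-hole. Also $wR=M\tau/2$. By Lemma 6.2, some rotation within $w$ of $I$ lies outside $\mathrm{Sym}((c+2)\tau)$. Therefore $\theta<w$, and $\|g-g^*\|_A\le M\tau$.

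Refine $\mathcal L$ to a tracking list of resolution $\tau$ and size $nM^{O(1)}$, and run descent. Every term $N(\cdot)$ in (6) is at most $nM^{O(1)}$. If $A$ is not fat, this is Lemma 4.2. If $A$ is fat, it is Lemma 6.3, which applies because $M\ge c_1T_0$. The total time is $nM^{O(1)}$, and the reduction of Section 2 completes the proof. ∎

For $b=O(\log n)$ this comes within a factor $n^\varepsilon$ of the time for exact congruence testing [AMWW88]. Indyk and Venkatasubramanian [IV03] gave a nearly linear algorithm for a related planar problem, whose running time also depends polynomially on the spread. Here the dependence on the precision is polynomial in the number of bits.

## 7. Conclusions

We have approximated the minimum Hausdorff distance under rigid motions within a constant factor, in almost linear time in $\mathbb R^3$ and in about $n^{d/2}$ time in $\mathbb R^d$. The factor in Theorem 6.1 is large, $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$, and we have not tried to optimize it. Several questions remain.

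- Can a constant factor be achieved in almost linear time for $d\ge4$? Lemma 6.3 fails there, since two regular $n$-gons in orthogonal planes have $n^2$ rotational symmetries.
- Can the factor $1+\varepsilon$ be achieved in subquadratic time in $\mathbb R^3$?
- Does Theorem 6.1 extend to sets of segments or triangles, in time almost linear in their number?
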